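\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{definition}[prop]{Definition}
\newtheorem{theorem}[prop]{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\title[Axiomatic classification of stable characteristic classes]{An Axiomatic Classification of Stable Characteristic Classes of Homological Vector Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mosman and Sharapov classified the stable characteristic classes of a homological vector field $Q$ that are given by tensor polynomials in $Q$, the curvature of a symmetric connection, and their covariant derivatives. We classify stable classes without assuming that they are given by any formula. Every class with values in functions or covariant tensors that is compatible with restriction to open subsets and to regular level sets of invariant functions is a unique series in the known classes $A$, $C$ and one further family $D$ of Pontryagin type. For arbitrary tensor types, every homogeneous stable class that is natural for foliated $Q$-manifolds is a polynomial in $[Q]$ and the series $A$, $B$, $C$, $D$.
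\end{abstract}

\maketitle

\section{Introduction}

An odd vector field $Q$ on a supermanifold $M$ is \emph{homological} when $Q^2=0$, and the pair $(M,Q)$ is then a \emph{$Q$-manifold}. Lie algebras, Lie algebroids \cite{Va}, Koszul complexes and the BRST complexes of gauge theories can all be encoded in this way. The Lie derivative $\delta=L_Q$ is a differential on tensor fields. Characteristic classes are elements of its cohomology that are attached to all $Q$-manifolds in a uniform manner.

The existing theory starts from formulas. Lyakhovich and Sharapov \cite{LS}, and then Lyakhovich, Mosman and Sharapov \cite{LMS}, constructed three series of classes, called $A$, $B$ and $C$. Mosman and Sharapov \cite{MS} considered all universal cocycles obtained from $Q$ and a symmetric connection by tensor operations and covariant differentiation. They proved that the resulting classes are generated by $[Q]$ and the series $B$ and $C$. These two series consist of the powers of the Atiyah class \cite{Ka,MSX} and their traces. They come from Fuks's stable cohomology of formal vector fields \cite{Fu1}, which Dotsenko has since extended to other operads \cite{Do}.

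A classification of formulas does not say whether other constructions give other invariants. The $A$-series shows that they can. It needs a special connection, and the completeness theorem of \cite{MS} does not cover such constructions. One might also use metrics, densities, non-polynomial functions or nonlocal operations.

In this paper we put no restriction on the construction. A stable class with values in covariant tensors will be any rule $M\mapsto c(M)$, defined on the level of cohomology, that commutes with restriction to open subsets and to regular level sets of $Q$-invariant functions. This imitates topology, where stable classes of manifolds commute with embeddings that have trivial normal bundle. Theorem \ref{main1} identifies the space of all such rules with $n$ covariant indices with
\[
\R[[A_1,A_3,A_5,\dots;D_2,D_4,D_6,\dots]]\otimes \mathcal M^{0,n}.
\]
Here $\mathcal M^{m,n}$ is the finite-dimensional space spanned by the tensor monomials of type $(m,n)$ in $Q$, $B$ and $C$. The classes $D_j$ are Pontryagin characters of the body of $M$ evaluated on $Q$. Such classes are familiar for Lie algebroids \cite{Fe}, but they are absent from the list in \cite{MS} and cannot be expressed through it. The content of the theorem is that nothing else exists.

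For tensors with contravariant indices we require that the class be defined leafwise on foliated $Q$-manifolds and that it be homogeneous in $Q$. The generators found in \cite{MS} have both properties. Theorem \ref{main2} shows that these classes span $\R[A;D]\otimes\mathcal M^{m,n}$, again with no assumption on the form of a representing cocycle. We do not know whether the two requirements can be dropped when $m>0$. Classes that exist only in a particular dimension are not considered here.

The proof uses deformation to the normal cone \cite{Ful} to upgrade a stable class to one that is natural under \emph{all} $Q$-maps (Section \ref{twist}). The class is then expressed through a neighbourhood of the diagonal (Section \ref{fib}) and computed on a finite-dimensional classifying $Q$-manifold (Section \ref{coh}). The use of the diagonal follows \cite{Ka,MSX}. The classifying manifold is a curved version of the formal classifying space of \cite{LMS}; see also \cite{KS}. From the earlier classification we use only Fuks's computation.

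\subsection*{Conventions and notation}

Manifolds and vector bundles are smooth, real, finite-dimensional super objects, and the sign rule is understood. A \emph{$Q$-map} is a map relating homological vector fields. Any map $g:M\to N$ from a $Q$-manifold lifts to a $Q$-map $\hat g=(g,Qg)$ into $(\Pi TN,d)$.

A \emph{$Q$-bundle} is a vector bundle $E$ with an odd operator $\delta$ on sections that squares to zero and obeys the Leibniz rule with respect to $Q$. Its cohomology is $H(M,E)$. It is \emph{trivial} if it has a frame of closed sections. Its total space $|E|$ is a $Q$-manifold with a linear homological field, and $T|E|=TM\oplus E$ as $Q$-bundles along the zero section. We put $E^{m,n}=\Hom(E^{\otimes n},E^{\otimes m})$ and write $h_\lambda$ for fibrewise multiplication by $\lambda$. The space $\R^{a|b}$ carries the zero homological field.

\section{The axioms and the basic classes}\label{ax}

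\begin{definition}\label{abs}
An absolute class of type $(0,n)$ assigns to every $Q$-manifold $M$ an element $c(M)\in H(M,TM^{0,n})$, subject to the following condition. Let $\Phi:M\to\R^{a|b}$, $a,b\ge0$, be a submersion with $Q\Phi=0$, and let a $Q$-map $i:N\to M$ identify $N$ with an open subset of $\Phi^{-1}(0)$. Then $i^*c(M)=c(N)$.
\end{definition}

Contravariant tensors cannot be restricted to submanifolds, so they need a different formulation. A \emph{foliated $Q$-manifold} is a $Q$-manifold with an involutive distribution containing $Q$. From now on \emph{$TM$ denotes this distribution}; an ordinary $Q$-manifold is given its full tangent bundle. Maps of foliated manifolds must respect the distributions. A map $f:N\to M$ is \emph{\'etale} if $df:TN\to f^*TM$ is an isomorphism, and an \emph{immersion} if $df$ is an isomorphism onto a subbundle. Homological fields and tensors pull back along \'etale maps. Products carry the product foliation, and total spaces of bundles are foliated by the preimages of the leaves.

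\begin{definition}\label{leaf}
A leafwise class of type $(m,n)$ assigns to every foliated $Q$-manifold an element $c(M)\in H(M,TM^{m,n})$ so that
\begin{enumerate}
\item $f^*c(M)=c(N)$ for every \'etale $Q$-map $f:N\to M$;
\item the $TM^{m,n}$-component of $c(M\times\R^{a|b})$ along $M\times0$ is $c(M)$.
\end{enumerate}
It has degree $k\in\mathbb Z_{\ge0}$ if $c(M,\lambda Q)=\lambda^kc(M,Q)$ for all $\lambda>0$.
\end{definition}

We now list the examples. Choose a symmetric connection $\nabla$ along the leaves. The tensor $Q_2=L_Q\nabla$ is closed, and a change of connection changes it by a coboundary. Regarding $Q_2(X)$ as an endomorphism, put
\[
B_l(X_1,\dots,X_l)=Q_2(X_l)\cdots Q_2(X_1),\qquad C_l=\Str B_l\qquad(l\ge1),
\]
and $B_0=\mathrm{id}$. Thus $B_l$ has type $(1,l+1)$ and $C_l$ has type $(0,l)$.

A \emph{tensor monomial} is a tensor product of factors $Q$, $B_l$, $C_l$ with a numbering of its indices. We require that in each $B_l$ the argument of the endomorphism have the smallest number among the $l+1$ inputs. Monomials that differ only by the order of the factors or by a cyclic rotation in some $C_l$ are counted once. There are finitely many tensor monomials of each type, and $n!$ of type $(0,n)$.

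Next let $E$ be a $Q$-bundle of rank $p|q$ and put $K=O(p)\times O(q)$. The body of $GL(p|q)/K$ is contractible, so $E$ has a $K$-structure $E=E_+\oplus E_-$, unique up to homotopy. For a $K$-connection $\nabla$ on $E$ set $\Lambda=\delta-\nabla_Q$ and $R_s=(\nabla_Q+s\Lambda)^2$, and define
\[
A_j(E)=j\int_0^1\Str(\Lambda R_s^{j-1})\,ds\quad(j\text{ odd}),\qquad
D_j(E)=\tr(R_0^j|_{E_+})\quad(j>0\text{ even}).
\]
The first expression is the Chern--Simons construction behind the $A$-series \cite{LS,LMS}, with an orthogonal connection as the special one; compare \cite{Fe,Me}. It is closed because $QA_j=\Str R_1^j-\Str R_0^j$, where $R_1=0$ and $R_0$ is skew-symmetric. The second is closed by the Bianchi identity. The same formulas on $M\times\Pi T\R$ show that the classes do not depend on the choices.

These classes commute with pullbacks and vanish for trivial $Q$-bundles. They are additive in short exact sequences, since for direct sum data $\Lambda$ and $R_s$ are block triangular. We write $A_j$, $D_j$ for the classes of $TM$.

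Using pulled-back and product connections, one sees that $[Q]$, $A_j$, $B_l$, $C_l$, $D_j$ are leafwise classes of degrees $1$, $2j-1$, $l$, $l$, $2j$. The classes $A_j$, $C_l$, $D_j$ are also absolute. For $A_j$ and $D_j$ this holds because a regular level set $N$ has trivial normal $Q$-bundle. For $C_l$, identify $\Phi$ near $N$ with the projection $N\times\R^{a|b}\to\R^{a|b}$ and take a product connection. Then $Q_2$ takes values in $\ker d\Phi$ and restricts to the corresponding tensor of $N$.

We denote by $\R[[A;D]]$ the algebra of all formal sums of monomials in the odd variables $A_j$ and the even variables $D_j$. Lemma \ref{finite} will show that such a sum is finite on each $Q$-manifold.

\section{Twisting by $Q$-bundles}\label{twist}

In this section $c$ is either a leafwise class or an absolute class. In the absolute case $m=0$, all manifolds carry the full tangent bundle, and the words ``\'etale map'' and ``immersion'' mean open embedding and embedding.

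Both kinds of classes have the following property.

\begin{itemize}
\item[(F)] Let $Q_\lambda$, $\lambda\in\R$, be a smooth family of homological fields on $X$. Then there is a class in $H(X\times\R,TX^{m,n})$ that restricts to $c(X,Q_\lambda)$ for each $\lambda$ and is invariant under every automorphism of the family covering $\lambda\mapsto2\lambda$.
\end{itemize}
In the leafwise case, apply $c$ to $X\times\R$ with the distribution $TX$. In the absolute case, restrict $c(X\times\R)$ to vectors tangent to $X$.

\begin{lemma}\label{scale}
Let $\gamma(\lambda)$ and $\beta(\lambda)$, $\lambda\in\R$, be smooth families of sections of a fixed $Q$-bundle, and let $w\in\mathbb Z$. Suppose that
\[
\delta\gamma(\lambda)=0,\qquad \gamma(2\lambda)-2^w\gamma(\lambda)=\delta\beta(\lambda).
\]
Then $\gamma(1)$ is cohomologous to the Taylor coefficient $\gamma_w$ of $\gamma$ at $0$, where $\gamma_w=0$ for $w<0$.
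\end{lemma}

\begin{proof}
We have $(2^j-2^w)\gamma_j=\delta\beta_j$, so $\gamma_j$ is exact for $j\ne w$. After subtracting from $\gamma$ and $\beta$ their Taylor polynomials of degree $w$, we may assume that both are $O(\lambda^{w+1})$. Iterating the hypothesis gives
\[
\gamma(1)=2^{wl}\gamma(2^{-l})+\delta\sum_{i=1}^{l}2^{w(i-1)}\beta(2^{-i}).
\]
As $l\to\infty$, the first term tends to zero and the sum converges, both in the $C^\infty$ topology. Hence $\gamma(1)$ is exact.
\end{proof}

For a $Q$-bundle $E$ over $M$, let $c(M;E)\in H(M,TM^{m,n})$ be the $TM^{m,n}$-component of $c(|E|)$ along the zero section. Given a $Q$-map $f:N\to M$, call classes $a$ on $N$ and $b$ on $M$ \emph{$f$-related} if
\[
df^{\otimes m}\circ a=f^*b\circ df^{\otimes n}\quad\text{in}\quad H\big(N,\Hom(TN^{\otimes n},f^*TM^{\otimes m})\big).
\]
This relation is compatible with composition of maps.

\begin{lemma}\label{cone}
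Let $f:N\to M$ be a $Q$-map and an immersion, with normal $Q$-bundle $\nu=f^*TM/TN$. Then $c(N;\nu)$ is $f$-related to $c(M)$.
\end{lemma}

\begin{proof}
The leafwise exponential map extends $f$ to an \'etale map from a neighbourhood of the zero section of $\nu$. Shrinking the fibres into this neighbourhood gives an \'etale map $|\nu|\to M$. We pull back $Q$ and may thus assume that $M=|\nu|$, with $Q$ tangent to the zero section.

The family $Q_\lambda=h_\lambda^*Q$ extends smoothly to $\lambda=0$, where it is the linear field of the $Q$-bundle $\nu$. For every $\lambda$, including $0$, the map $h_\lambda:(M,Q_\lambda)\to(M,Q)$ is a $Q$-map. Take a cocycle representing the class in (F). Restrict it to $N\times\R$ and to inputs in $TN$, and apply $dh_\lambda$ to its outputs. This gives a family $\gamma(\lambda)$ of cocycles of the fixed $Q$-bundle $\Hom(TN^{\otimes n},f^*TM^{\otimes m})$.

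The automorphism $(y,\lambda)\mapsto(h_{1/2}y,2\lambda)$ of the family fixes $N$ and preserves the map $(y,\lambda)\mapsto h_\lambda y$. Therefore $\gamma(2\lambda)-\gamma(\lambda)$ is the coboundary of a smooth family, and $[\gamma(1)]=[\gamma(0)]$ by Lemma \ref{scale}. The left side is $f^*c(M)\circ df^{\otimes n}$. Since $h_0$ is the projection onto $N$, the right side is $df^{\otimes m}\circ c(N;\nu)$.
\end{proof}

Let $\K(M)$ be the monoid of isomorphism classes of $Q$-bundles under direct sum, modulo two kinds of relations: $[E]=[E']+[E'']$ for each exact sequence $0\to E'\to E\to E''\to0$, and $[E]=0$ for trivial $E$.

\begin{lemma}\label{K}
The monoid $\K(M)$ is a group, and $c(M;E)$ depends only on $[E]\in\K(M)$.
\end{lemma}

\begin{proof}
Choose finitely many homogeneous sections $s_i$ generating $E$. Let $F$ be the $Q$-bundle with a frame $\{e_i,\delta e_i\}$, where $e_i$ has the parity of $s_i$. It is an extension of two trivial $Q$-bundles, so $[F]=0$. The morphism $F\to E$, $e_i\mapsto s_i$, is onto, and its kernel is inverse to $[E]$.

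Both definitions show that adding a trivial summand does not change $c(M;E)$. Given an exact sequence, split it as a sequence of vector bundles and write $\delta=\delta'\oplus\delta''+b$ with $b:E''\to E'$. Replace $b$ by $\lambda b$ and apply (F) to the family of total spaces. Multiplication of $E'$ by $2$ is an automorphism of this family covering $\lambda\mapsto2\lambda$. It acts trivially on the $TM^{m,n}$-component along the zero section. Lemma \ref{scale} with $w=0$ gives $c(M;E)=c(M;E'\oplus E'')$. The same argument applies after adding any fixed summand.
\end{proof}

We can now cancel the tangent bundle. For $e\in\K(M)$ put
\[
\chi(M;e)=c(M;e-[TM]),\qquad\text{so that}\qquad c(M)=\chi(M;TM).
\]

\begin{prop}\label{funct}
For every $Q$-map $f:N\to M$ and every $e\in\K(M)$, the class $\chi(N;f^*e)$ is $f$-related to $\chi(M;e)$.
\end{prop}

\begin{proof}
Suppose first that $f$ is an immersion with normal bundle $\nu$. Choose $E$ with $[E]=e-[TM]$. The immersion $N\to M\to|E|$ has normal bundle $\nu\oplus f^*E$, whose class is $f^*e-[TN]$. Apply Lemma \ref{cone} to it and project the outputs to $TM$. This is the assertion.

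In general, choose an embedding $g:N\to\R^{a|b}$ and put $P=\Pi T\R^{a|b}$. Then $f$ is the composite of the immersion $(f,\hat g):N\to M\times P$ and the projection $\pi:M\times P\to M$, so it remains to treat $\pi$. We must compare two elements of
\[
H\big(M\times P,\Hom(T(M\times P)^{\otimes n},\pi^*TM^{\otimes m})\big).
\]
By the first case they agree after pullback to $M\times0$. This pullback is injective by the Poincar\'e lemma. Indeed, the Euler field of $P$ is $[Q,\iota]$, where $\iota(dx^i)=x^i$ and $\iota(x^i)=0$. Hence $\int_0^1h_\lambda^*L_\iota\,d\lambda/\lambda$ is a homotopy between the identity and $h_0^*$, where $h_\lambda$ dilates $P$.
\end{proof}

\section{The reduction to $Q$-fibrations}\label{fib}

By a \emph{$Q$-fibration} over an ordinary $Q$-manifold $M$ we mean the total space $W$ of a vector bundle $E\to M$ with a homological field $Q_W$ that projects to $Q$ and is tangent to the zero section. The field $Q_W$ need not be linear. The vertical tangent bundle $T^vW$ is a $Q$-bundle, and its restriction to the zero section makes $E$ a $Q$-bundle.

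\begin{definition}
A fibre class of type $(m,n)$ assigns to every $Q$-fibration an element $\kappa(W)\in H(M,E^{m,n})$. It must commute with linear isomorphisms and with pullback along all $Q$-maps of bases, and $\kappa(W)$ must be the $E^{m,n}$-component of $\kappa(W\times\R^{a|b})$.
\end{definition}

The classes $A_j(E)$ and $D_j(E)$ are fibre classes. The second fibre derivative of $Q_W$ along the zero section is a closed section of $E^{1,2}$. Using it in place of $Q_2$ turns $B_l$ and $C_l$ into fibre classes as well.

Every $Q$-manifold $M$, foliated or not, gives a $Q$-fibration $W_M$ with $E=TM$. Let $\pi:|TM|\to M$ be the projection. Let $\tau:|TM|\to M$ be the leafwise exponential map of a symmetric connection, modified away from the zero section by shrinking the fibres so that $d\tau$ is invertible on vertical vectors. The map $(\pi,\tau)$ to $M\times M$ is \'etale, and we define $Q_W$ as the pullback of $Q\oplus Q$. Then $\tau$ is a $Q$-map and $T^vW_M\cong\tau^*TM$. In local coordinates $\tau(x,y)=x+y-\frac12\Gamma_x(y,y)+O(y^3)$, which gives
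\[
Q_Wy=\partial Q\cdot y+\tfrac12(L_Q\nabla)(y,y)+O(y^3);
\]
compare \cite{MSX}. So the fibre classes $A$, $B$, $C$, $D$ of $W_M$ are the classes of $M$ from Section \ref{ax}.

\begin{prop}\label{red}
\textup{(a)} Every absolute class has the form $c(M)=\kappa(W_M)$ for a fibre class $\kappa$.

\textup{(b)} Every leafwise class of type $(m,n)$ and degree $k$ has the form
\[
c(M)=\sum_{I\subset\{1,\dots,m\}}\kappa_I(W_M)\otimes Q^{I},
\]
where $\kappa_I$ is a fibre class of type $(m-|I|,n)$ and $Q^I$ denotes a copy of $Q$ in each output belonging to $I$.
\end{prop}

\begin{proof}
(a) Let $\kappa(W)$ be the restriction of $\chi(W;T^vW)$ to vertical vectors along the zero section. Proposition \ref{funct} shows that it is a fibre class. Applied to $\tau$, the same proposition gives $\kappa(W_M)=\chi(M;TM)=c(M)$.

(b) Now $\chi(W;T^vW)$ may have outputs tangent to the base. We remove them by passing to a foliation whose leaves project into the orbits of $Q$.

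Let $Z$ have an even coordinate $t\in\R$, even coordinates $\phi^i\in\R/\mathbb Z$, and odd coordinates $\theta,\psi^i,\eta_i$, where $1\le i\le k+1$. Put
\[
\omega=\sum\psi^i\eta_i,\qquad Q_Z=\sum\psi^i\partial_{\phi^i}+(t-\omega)\partial_\theta .
\]
For a $Q$-manifold $M$, ignoring any foliation on it, let $\wt M=M\times Z$. The vector fields
\[
Y_0=Q+\partial_\theta,\qquad Y_i=\partial_{\phi^i}-\eta_i\partial_\theta,\qquad \partial_{\psi^i}
\]
are everywhere independent and all their brackets vanish. Let $T\wt M$ be their span. It contains the homological field
\[
\wt Q=tY_0+\sum\psi^iY_i=tQ+Q_Z .
\]
We have $[\wt Q,Y_0]=[\wt Q,Y_i]=0$ and $[\wt Q,\partial_{\psi^i}]=Y_i$. Thus $T\wt M$ is the direct sum of the trivial $Q$-bundle $\langle Y_0\rangle$ and the $Q$-bundle $\langle Y_i,\partial_{\psi^i}\rangle$.

A $Q$-bundle $F$ over $M$ gives a $Q$-bundle $\wt F$ over $\wt M$ with differential $t\delta+Q_Z$. We construct a map
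\[
\ell:H(\wt M,\wt F)\longrightarrow H(M,F),
\]
natural in $M$ and $F$. First restrict to the $Q$-submanifold $\theta=0$, $t=\omega$, and average over the $\phi^i$. This is a chain map to $\Gamma(F)\otimes\bigwedge(\psi,\eta)$ with differential $\omega\delta$. For an element $a$ of this complex, write the component of $\omega a$ of top degree in $\psi,\eta$ as $\omega^{k+1}\ell(a)$. If $\omega\delta a=0$, then $\delta\ell(a)=0$. If $a=\omega\delta b$, then $\ell(a)=\delta\ell(\omega b)$. So $\ell$ is defined on cohomology. It sends a family $\gamma(t)$ of cocycles of $F$ to the class of its Taylor coefficient $\gamma_k$.

Let $W\to M$ be a $Q$-fibration. Give $\wt W=W\times Z$ the field $tQ_W+Q_Z$ and the preimage of the foliation of $\wt M$. Along the zero section $T\wt W=\wt E\oplus T\wt M$. Restrict $\chi(\wt W;T^v\wt W)$ to the zero section and to inputs in $\wt E$, project its outputs to $\wt E\oplus\langle Y_0\rangle$, and apply $\ell$. The result lies in
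\[
H\big(M,\Hom(E^{\otimes n},(E\oplus\langle Y_0\rangle)^{\otimes m})\big).
\]
Write it as $\sum_I\kappa_I(W)\otimes Y_0^I$. Base changes and the projections $W\times\R^{a|b}\to W$ induce $Q$-maps of the foliated manifolds $\wt W$ that respect these decompositions. By Proposition \ref{funct}, each $\kappa_I$ is a fibre class.

Finally, let $M$ be foliated and let $S=M\times\R$ with distribution $TM$ and field $tQ$. Represent $c(S)$ by a family $\gamma(t)$. Then $\delta\gamma(t)=0$ and $[\gamma(1)]=c(M)$. The map $t\mapsto2t$ is an isomorphism $(S,2tQ)\to(S,tQ)$, so $\gamma(2t)-2^k\gamma(t)$ is exact on $S$. Lemma \ref{scale} gives $c(M)=[\gamma_k]$.

The map $(\tau,t):\wt{W}_M\to S$ is a $Q$-map of foliated manifolds, and it pulls $TS$ back to $T^v\wt W_M$. Along the zero section its differential is the identity on $\wt E$, sends $Y_0$ to $Q$, and kills $Y_i$ and $\partial_{\psi^i}$. By Proposition \ref{funct} it relates $\chi(\wt W_M;T^v\wt W_M)$ to $\chi(S;TS)=c(S)$. Applying $\ell$ to this relation gives $\sum_I\kappa_I(W_M)\otimes Q^I=[\gamma_k]$.
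\end{proof}

\section{The cohomology of the classifying $Q$-manifold}\label{coh}

Fix a fibre class $\kappa$ of type $(m,n)$ and put $w=n-m$. For a $Q$-fibration $W\to M$, the fields $h_\lambda^*Q_W$ form a $Q$-fibration $W'$ over $M\times\R$ whose linear part does not depend on $\lambda$. Represent $\kappa(W')$ by a family $\gamma(\lambda)$. The pullback of $W'$ under $\lambda\mapsto2\lambda$ is isomorphic to $W'$ by means of $h_2$, and $h_2^*$ acts on $E^{m,n}$ as $2^w$. By Lemma \ref{scale},
\begin{equation}\label{taylor}
\kappa(W)=[\gamma_w].
\end{equation}
In particular, $\kappa=0$ if $w<0$. Assume from now on that $w\ge0$.

\subsection{The classifying manifold}

Let $V=V_+\oplus V_-=\R^{p|q}$. Let $\fl_j$ be the space of vector fields on $V$ whose coefficients are homogeneous polynomials of degree $j+1$; we call $j$ the weight. Discarding weights above $w$, we get a Lie algebra
\[
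\fl=\fl_0\oplus\dots\oplus\fl_w=\g\ltimes\fn,\qquad\g=\fl_0=\gl(p|q).
\]

Let $G=\mathrm{Gr}_p(\R^r)\times\mathrm{Gr}_q(\R^r)$. It carries the tautological bundle $\V$ with fibre $V$ and its canonical $K$-connection $\nabla$, as well as the associated bundle $\fl(\V)$ with fibre $\fl$. Define
\[
\B=\B_{p,q,r}=\Pi\big(TG\oplus\fl(\V)\big)
\]
as the $Q$-manifold of the corresponding transitive Lie algebroid. Explicitly, $Q$ is the de Rham differential on $\Pi TG$, and its action on the tautological odd section $\xi=\xi_0+\dots+\xi_w$ of $\fl(\V)$ is determined by
\begin{equation}\label{MC}
(\nabla_Q+\xi)^2=0\qquad\text{modulo weights}>w.
\end{equation}
Here $\nabla_Q$ is the horizontal lift of $Q$. A $Q$-map $M\to\B$ is a map $M\to G$ together with a solution of \eqref{MC} over $M$. The linear part $\nabla_Q+\xi_0$ makes $\V$ a $Q$-bundle over $\B$.

Given a $Q$-fibration $W\to M$ of rank $p|q$, identify $E$ with a pullback of $\V$, which is possible for large $r$. The Taylor components of weight at most $w$ of the vertical field $Q_W-\nabla_Q$ solve \eqref{MC}. So they define a $Q$-map $f:M\to\B$.

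\begin{lemma}\label{univ}
There are classes $u=u_{p,q,r}\in H(\B,\V^{m,n})$ such that $\kappa(W)=f^*u$ for all $W$ and $f$ as above. They are compatible with the inclusions of the manifolds $\B$ obtained by increasing $r$ and adding trivial summands to $\V$.
\end{lemma}

\begin{proof}
On $\R^{0|2w}$ take the function $s=\zeta_1\zeta_2+\dots+\zeta_{2w-1}\zeta_{2w}$. Then $s^{w+1}=0$, and $s^w$ spans the functions of top degree. By \eqref{MC} the field $\nabla_Q+\sum s^j\xi_j$ squares to zero exactly. It defines a $Q$-fibration $\mathbb W$ over $\B\times\R^{0|2w}$. Define $u$ by writing the top component of $\kappa(\mathbb W)$ in the $\zeta_i$ as $s^wu$.

The pullback of $\mathbb W$ under $f\times\mathrm{id}$ coincides with the pullback of $W'$ under $\lambda=s$. Comparing top components gives $f^*u=[\gamma_w]$, which is $\kappa(W)$ by \eqref{taylor}. Under the inclusions, $\mathbb W$ pulls back to $\mathbb W\times\R^{a|b}$. This gives the compatibility.
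\end{proof}

\subsection{Smooth and polynomial cochains}

The manifold $\B$ is a vector bundle over the compact manifold $G$, and $\delta$ raises the polynomial degree along its fibres by one. The fibres have even coordinates, so a smooth cochain need not be polynomial or even be determined by its Taylor series. The next lemma shows that this makes no difference in cohomology.

\begin{lemma}\label{flat}
A cocycle of $\V^{m,n}$ on $\B$ is exact if and only if every homogeneous component of its Taylor series along $G$ is exact.
\end{lemma}

\begin{proof}
Necessity is clear. By Borel's lemma, it suffices to prove that a cocycle $\alpha$ that is flat along $G$ is exact.

The body of $\B$ is a bundle whose fibre is the odd part of $\fl$. Choose a $K$-invariant inner product on this fibre for which different weights are orthogonal and $|x|^2=\tr xx^T$ in weight zero. Let $\rho=|x|^2$ and $\B^\circ=\{\rho>0\}$. We first construct an odd vector field $\iota$ on $\B^\circ$, homogeneous of degree $-1$, such that
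\begin{equation}\label{expand}
[Q,\iota]\rho\ge\epsilon\rho\quad\text{on the body, for some }\epsilon>0.
\end{equation}

Work in a local orthonormal frame near a point $x\ne0$ of the body. The value of $Q$ at $x$ is $\pm\frac12[x,x]$. If it is nonzero, there is an odd linear coordinate $z$ with $Qz>0$ at $x$. Take $\iota=\rho^{-1}z\,\mathrm{Eu}$, where $\mathrm{Eu}$ is the Euler field of $\B$. Then $[Q,\iota]\rho=2Qz>0$ at $x$.

If $[x,x]=0$, take for $\iota$ the constant odd field given by an even element $a\in\g$. At $x$ we have $[Q,\iota]\rho=\pm2\langle[a,x],x\rangle$, so it is enough to make this number nonzero. If $x\notin\fl_0$, let $a$ be the Euler field of $V$; then $\langle[a,x],x\rangle=\sum j|x_j|^2>0$. If $x\in\fl_0$, then $x$ is a nonzero matrix with $x^2=0$ and hence is not normal. For $a=xx^T-x^Tx$ we get $\langle[a,x],x\rangle=\tr a^2>0$.

Patch these fields with a dilation-invariant partition of unity $\{\varphi\}$. The extra terms $Q\varphi\cdot\iota\rho$ are products of odd functions and vanish on the body. The quotient of $\B^\circ$ by dilations is compact, so \eqref{expand} follows.

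The operator $U=[\delta,\nabla_\iota]$ is an even derivation of $\V^{m,n}$ over the field $[Q,\iota]$. It commutes with $\delta$ and with dilations, and its flow is complete by compactness of the quotient. Let $|\cdot|_j(x)$ be a dilation-invariant norm of the $j$-jet of a section at a body point $x$, derivatives in odd directions included. A section over $\B^\circ$ extends to a flat section over $\B$ exactly when $|\cdot|_j=O(\rho^l)$ as $\rho\to0$ for all $j$ and $l$.

By compactness, the flow for times between $-1$ and $0$ acts on $j$-jets with bounded norm. Iterating, and using \eqref{expand}, we get for $t\ge0$
\[
|e^{-tU}\alpha|_j(x)\le b_je^{b_jt}\,|\alpha|_j(x_t),\qquad \rho(x_t)\le e^{-\epsilon t}\rho(x),
\]
where the $b_j$ are constants and $x_t$ is the backward trajectory of $x$. Since $\alpha$ is flat, the integral $\beta=\int_0^\infty e^{-tU}\alpha\,dt$ converges with all derivatives and is flat. It satisfies $\delta\beta=0$ and $U\beta=\alpha$. Hence $\alpha=\delta(\nabla_\iota\beta)$. The section $\nabla_\iota\beta$ is again flat, so it is smooth on all of $\B$.
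\end{proof}

\subsection{The polynomial cohomology}

\begin{lemma}\label{finite}
For every $Q$-bundle $E$, all but finitely many monomials in the $A_j(E)$ and $D_j(E)$ vanish in cohomology.
\end{lemma}

\begin{proof}
The bundle is pulled back from some $\B$ with $w=0$. Filter the polynomial functions on $\B$ by their degree as forms on $G$. The first page of the spectral sequence consists of forms on $G$ with values in $H(\g)$. By the theorem of Fuks and Leites, $H(\gl(p|q))\cong H(\gl(\max(p,q)))$; see \cite[\S2.6]{Fu2}. So this page vanishes in high degrees, and in each degree there are only finitely many monomials.
\end{proof}

\begin{lemma}\label{poly}
Fix $k$, $m$ and $n$. Let $p$ and $q$ be sufficiently large, and let $r$ be sufficiently large compared with them. Then the cohomology of the polynomial sections of $\V^{m,n}$ over $\B$ in degree $k$ has the following basis: the products of total degree $k$ of a monomial in $A$, $D$ and a tensor monomial without factors $Q$.
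\end{lemma}

\begin{proof}
All statements below refer to degrees that are small compared with $p$ and $q$. Let $\mathrm{St}\to G$ be the principal $K$-bundle of $\V$. The polynomial complex is the $K$-basic part of $\Omega(\mathrm{St})\otimes C(\fl;V^{m,n})$. The manifold $\mathrm{St}$ is a product of two Stiefel manifolds and is highly connected for large $r$. Therefore the complex computes the relative Lie algebra cohomology $H(\fl,K;V^{m,n})$.

\emph{Step 1.} Let $\g_{\bar0}=\gl(p)\oplus\gl(q)$ be the even part of $\g$. The complex $C(\g,\g_{\bar0};V^{a,a})$ consists of the $\g_{\bar0}$-equivariant polynomial functions of an odd matrix $x$ with values in $V^{a,a}$. Its differential is the commutator with $x$. Let $\varepsilon$ be the parity operator of $V$ and put $v_j=\tr(x^{2j}|_{V_+})$. By the two fundamental theorems of invariant theory for $GL(p)\times GL(q)$ \cite{We}, for fixed $a$ this complex is
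\[
\R[v_1,v_2,\dots]\otimes\R[S_a]\otimes J^{\otimes a},
\]
where $J$ has the basis $x^l$, $x^l\varepsilon$, $l\ge0$. The differential acts only on the factors $J$, by
\[
x^l\mapsto(1-(-1)^l)x^{l+1},\qquad x^l\varepsilon\mapsto(1+(-1)^l)x^{l+1}\varepsilon .
\]
The cohomology of $J$ is spanned by the identity. Hence the permutations form a basis of $(V^{a,a})^\g$, and
\[
H(\g,\g_{\bar0};V^{a,a})=\R[v_1,v_2,\dots]\otimes(V^{a,a})^\g .
\]

\emph{Step 2.} The Hochschild--Serre spectral sequence of the reductive subalgebra $\g_{\bar0}$ has second page $H(\g_{\bar0},K)\otimes H(\g,\g_{\bar0};V^{a,a})$. By Step 1, multiplication gives an isomorphism
\begin{equation}\label{coeff}
H(\g,K)\otimes(V^{a,b})^\g\xrightarrow{\ \sim\ }H(\g,K;V^{a,b})
\end{equation}
for $a=b$. For $a\ne b$ both sides vanish, because the centre of $\g$ acts by a nonzero scalar.

We now compute $H(\g,K)$. The algebra $H(\g_{\bar0},K)$ is the exterior algebra on two generators of degree $2j-1$ for each odd $j$. The projection $\g\to\g_{\bar0}$ is a connection with curvature $\pm x^2$. Take the Chern--Simons forms of its two blocks relative to their skew-symmetric parts. They are $K$-basic cochains $\sigma_j^+,\sigma_j^-$ that extend the two generators, and their differentials equal $v_j$ up to sign. Normalize them so that $d\sigma^\pm_j=v_j$. By the same spectral sequence,
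\[
\textstyle\bigwedge(\sigma_j^+,\sigma_j^-:j\text{ odd})\otimes\R[v_1,v_2,\dots]\longrightarrow C(\g,K)
\]
is a quasi-isomorphism. So $H(\g,K)$ is freely generated by $\sigma_j^+-\sigma_j^-$ for odd $j$ and $v_j$ for even $j$.

The cocycles $D_j$ and $v_j$ are Chern--Weil forms of two connections on $\V_+$, so they are cohomologous up to sign. The restriction of $A_j$ to $\Pi\gl(p)$ in a fibre of $\B$ is
\[
j\int_0^1(s^2-s)^{j-1}ds\;\tr\Lambda^{2j-1},
\]
which is indecomposable in $H(\gl(p))$. Hence $A_j$ is indecomposable in $H(\g,K)$. There is at most one generator in each degree, so the $A_j$ and $D_j$ freely generate $H(\g,K)$.

\emph{Step 3.} Regard $C(\fl,K;V^{m,n})$ as the double complex $C(\g,K;C(\fn)\otimes V^{m,n})$. Its coefficient modules are sums of direct summands of modules $V^{a,b}$. Only cochains of $\fn$ of weight $w$ give $a=b$, and for them $a$ is bounded in terms of $m$ and $n$. By \eqref{coeff},
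\[
H(\fl,K;V^{m,n})=H(\g,K)\otimes H\big((C(\fn)\otimes V^{m,n})^\g\big).
\]
By Step 1, the last complex is the complex of directed graphs with $n$ incoming and $m$ outgoing legs in which each vertex has one output and at least two symmetric inputs. The differential splits vertices. Lines without vertices are allowed and represent $B_0$.

Fuks's theorem \cite{Fu1}, in the form stated in \cite[\S4.3]{MS}, says that the cohomology of the connected graphs with at least one vertex has the following basis: the trees $B_l$ with the smallest label on the first leg, and the wheels $C_l$ with labels taken up to rotation. The K\"unneth formula completes the proof.
\end{proof}

\subsection{The classification}

\begin{prop}\label{fibre}
Every fibre class is a linear combination, with coefficients in $\R[[A;D]]$, of tensor monomials without factors $Q$.
\end{prop}

\begin{proof}
Consider the Taylor component of degree $k$ of the class $u_{p,q,r}$ from Lemma \ref{univ}. For large parameters it has a unique expansion in the basis of Lemma \ref{poly}. Both $u$ and the basis elements are compatible with the inclusions of the manifolds $\B$. So the coefficients do not depend on the parameters, and by restriction the expansion holds for all $p$, $q$, $r$.

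Summing over $k$ gives a series of the stated form. By Lemma \ref{finite} it defines a class on each $\B$, and by Lemma \ref{flat} this class is $u$. Pulling back by $f$ finishes the proof.
\end{proof}

We can now state the two main results.

\begin{theorem}\label{main1}
The absolute classes of type $(0,n)$ form a free module of rank $n!$ over $\R[[A_1,A_3,\dots;D_2,D_4,\dots]]$. A basis is given by the tensor monomials in the $C$-series.
\end{theorem}

\begin{theorem}\label{main2}
The leafwise classes of type $(m,n)$ and degree $k$ form a finite-dimensional space. A basis is given by the products of total degree $k$ of a monomial in the series $A$, $D$ and a tensor monomial of type $(m,n)$ in $Q$ and the series $B$, $C$.
\end{theorem}

\begin{proof}[Proof of both theorems]
The listed classes satisfy the axioms by Section \ref{ax} and Lemma \ref{finite}. By Propositions \ref{red} and \ref{fibre}, every class in question is a combination of tensor monomials with coefficients in $\R[[A;D]]$. The examples below show that the coefficients are unique. For a leafwise class of degree $k$, replace $Q$ by $2Q$. A term of degree $l$ is multiplied by $2^l$, so by uniqueness only terms with $l=k$ occur.
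\end{proof}

\subsection{Examples}

Let $M=\Pi T\mathbb{CP}^2$, with $\mathbb{CP}^2$ regarded as a real manifold and $Q=d$. Here $D_2$ is a nonzero multiple of the first Pontryagin class. The odd classes $A_j$ vanish, and so does $[Q]$, because $M$ is graded. Thus the $D$-series cannot be omitted. We finish by proving that all the listed classes are independent.

First we detect the scalar factors. Take $\B$ with $w=0$. By Lemma \ref{K} there is a $Q$-bundle $F$ with $[F]=[\V]-[T\B]$; put $X=|F|$. By additivity, the classes $A_j$, $D_j$ of $X$ restrict on the zero section to those of $\V$. By Lemmas \ref{flat} and \ref{poly}, any nonzero element of $\R[[A;D]]$ is nonzero on some such $X$.

Next we detect the tensor monomials without $Q$. Let $\mathcal L_j=\gl(r)\ltimes(\R^r)^{\oplus j}$ with $r\ge m+n$. At the origin of $\Pi\mathcal L_j$ the differential on tensors vanishes and $Q_2$ is the Lie bracket. On arguments from $\gl(r)$, the tensor $B_l$ is an iterated commutator, and up to sign
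\[
C_l(x_1,\dots,x_l)=j\tr(x_l\cdots x_1)+\tr_{\gl(r)}(\mathrm{ad}_{x_l}\cdots\mathrm{ad}_{x_1}).
\]
Suppose that a nontrivial linear relation among the monomials holds for all $j$. Its leading coefficient in $j$ is a nontrivial relation among tensor products of matrix traces and iterated commutators. But commutators that start with the smallest label are independent in the free associative algebra, and distinct multilinear products of traces and words are independent for $r\ge m+n$ \cite{We}. So there is no such relation.

Finally, suppose that a combination $\sum f_\Gamma\Gamma$ of tensor monomials $\Gamma$ with $f_\Gamma\in\R[[A;D]]$ vanishes identically. Let $Z$ be the foliated manifold $\wt M$ of Section \ref{fib} for $M$ a point and $k=m$. Evaluate the combination on $X\times\Pi\mathcal L_j\times Z$ with a product connection. Restrict to $X\times0\times Z$ and to inputs in $\Pi\mathcal L_j$, and project the outputs to $\Pi\mathcal L_j\oplus\langle Y_0\rangle$.

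The bundle $TZ$ is an extension of trivial $Q$-bundles, so $f_\Gamma$ becomes $f_\Gamma(X)$. Each factor $Q$ becomes $tY_0$, and the factors $B$ and $C$ become those of $\mathcal L_j$. Monomials with different sets of $Q$-outputs therefore lie in different components. Setting $\theta=0$, $t=\omega$ and averaging sends $t^i$ to $\omega^i$, which is nonzero for $i\le m$. The preceding paragraph now gives $f_\Gamma(X)=0$ for all $\Gamma$ and $X$, and hence $f_\Gamma=0$. For $m=0$ the factor $Z$ can be omitted, so the argument also applies to absolute classes.

\end{document}
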